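\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ot}{\otimes}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\E}{\mathbb{E}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On entanglement of circulant and Bell diagonal liftings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much dephasing is needed to make the output of a circulant lifting
of a $d$-level system separable. An explicit formula gives this threshold up to
a factor $2(d-1)$, and we prove that a factor $d^{1-\delta}$ is NP-hard to
achieve for every $\delta>0$, even for PPT states. The factor $d^{1/2-\delta}$
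is NP-hard for Bell diagonal states, and $d^{1/4-\delta}$ is NP-hard for one
fixed Bell diagonal lifting in each dimension. We also show that separability
of Bell diagonal states is strongly NP-hard under many-one reductions. The
proofs rest on a classical lifting whose few-body marginals do not depend on
its input.
\end{abstract}

\section{Introduction}

Entanglement is the resource behind many protocols of quantum information
theory. Given a procedure which prepares a composite system, one therefore
wants to know whether the result is entangled and how much noise it tolerates.
A lifting \cite{AO} is such a procedure: it assigns to each state of a system a
joint state of the system and its environment.

Accardi, Chru\'sci\'nski, Kossakowski, Matsuoka and Ohya \cite{ACKMO} developed
classical and quantum liftings side by side. Their main explicit constructions
are the circulant lifting
\begin{equation}\label{circ-lift}
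\mathcal{E}^\#(\rho)=\sum_{\alpha=0}^{d-1}\rho_{\alpha\alpha}
\sum_{i,j=0}^{d-1}c^{(\alpha)}_{ij}\,e_{ij}\ot e_{i+\alpha,j+\alpha}\ ,
\end{equation}
where the $c^{(\alpha)}$ are density matrices, and its special case, the Bell
diagonal lifting
\begin{equation}\label{bell-lift}
\mathcal{E}^\#(\rho)=\sum_{m,n=0}^{d-1}p_m\,\rho_{nn}\,P_{mn}\ ,
\end{equation}
where $p$ is a probability vector and the $P_{mn}$ are the generalized Bell
projectors. The information given in \cite{ACKMO} about the entanglement of
these states is the criterion of \cite{CK} for a positive partial transpose
(PPT). This condition is necessary for separability \cite{Peres}, but it is not
sufficient.

In this paper we pass from the PPT property to separability itself. Let
$\tau(\theta)$ be the largest factor by which the off-diagonal entries of a
circulant state $\theta$ can be multiplied so that the result is separable.
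Thus $\theta$ is separable iff $\tau(\theta)\geq1$. We give a formula which
determines $\tau$ up to a factor $2(d-1)$ for every circulant lifting. Our main
result is that this factor is essentially optimal among all efficient criteria,
and that a polynomial loss is unavoidable even for (\ref{bell-lift}). For every
$\delta>0$ it is NP-hard to distinguish
\begin{equation}\label{gap}
\theta\ \mbox{is separable}\qquad\mbox{from}\qquad
\tau(\theta)\leq d^{-\gamma+\delta}\ ,
\end{equation}
where $\theta$ is a PPT state from one of the following classes.
\begin{center}
\begin{tabular}{l|c|l}
class & $\gamma$ & \\ \hline
outputs of the liftings (\ref{circ-lift}) & $1$ & Theorem \ref{T-circ}\\
Bell diagonal states & $1/2$ & Theorem \ref{T-bell}\\
outputs of (\ref{bell-lift}), with one fixed $p$ for each $d$ & $1/4$ &
Theorem \ref{T-lift}
\end{tabular}
\end{center}
All our reductions are deterministic and many-one (Karp reductions): one
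Boolean formula is mapped to one state.

Gurvits \cite{Gurvits} proved that separability of general states is NP-hard.
Gharibian \cite{Gharibian} proved that it is strongly NP-hard, that is, hard
at inverse polynomial accuracy. Hardness is also known for diagonal symmetric
states \cite{Yu,Tura}, whose partial transposes are circulant. These results
use Turing reductions, which query states very close to the boundary of the
separable set, and they give no gap like (\ref{gap}). Ioannou \cite{Ioannou}
posed the existence of a many-one reduction as an open problem. Bell diagonal
states have been studied in detail in low dimensions \cite{BHN,PH,Patra}, and
Popp and Hiesmayr \cite{PH} noted that it was unclear whether their
separability can be decided efficiently. Theorem \ref{T-lift} settles both
questions, and we know of no earlier answer to either. Our results do not
concern constant accuracy in the Hilbert--Schmidt norm, for which Malavolta
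\cite{Malavolta} gave a randomized polynomial algorithm.

The source of the hardness is classical. It lies in deciding whether given
two-party marginals come from an $N$-partite state, a problem known to be
NP-complete \cite{Pitowsky,Caprara}. We need it with an almost maximal gap. The
inapproximability of the clique number \cite{FGLSS,Hastad,Zuckerman} does not
suffice, because our reduction must write down the marginals of a random large
clique without knowing any such clique. Zero-knowledge proofs \cite{KPT} make
this possible. The idea of using them to get a many-one reduction to a marginal
problem is due to Broadbent and Grilo \cite{BG}, who applied it to the
consistency of local density matrices.

We begin with the classical problem in Section \ref{CLASS}. Section \ref{CIRC}
treats circulant liftings. Section \ref{BELL} treats Bell diagonal liftings
and draws the consequences for channels and nonlinear liftings. The last
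section contains the conclusions.

\section{Multipartite classical states with prescribed marginals}\label{CLASS}

\subsection{Preliminaries}

A classical state on $\{0,1\}^N$ is the same thing as a random subset $K$ of an
$N$-element set. Its two-party marginals are encoded in the matrix
\begin{equation}\label{moment}
M_{uv}=\mathrm{Prob}(u\in K\ \mbox{and}\ v\in K)\ .
\end{equation}

\begin{definition}
A real symmetric $N\times N$ matrix $M$ is \emph{admissible} if it is positive
semidefinite, its entries lie in $[0,1]$, and $\Tr M\geq1$. It is
\emph{classical} if it has the form (\ref{moment}). We put
\begin{equation}
\kappa(M)=\frac{1}{\Tr M}\sum_{u,v}M_{uv}\ ,
\end{equation}
and denote by $\omega(M)$ the largest size of a set of indices in which
$M_{uv}>0$ for all distinct $u,v$.
\end{definition}

For a nonzero classical matrix $\E|K|\leq\E|K|^2/\E|K|=\kappa(M)\leq\omega(M)$.
Positivity alone allows a very large violation of the last inequality.

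\begin{example}\label{Ex-Feige}
The Lov\'asz number $\vartheta$ of a graph is the maximum of $\sum_{u,v}B_{uv}$
over real matrices $B\geq0$ of unit trace which vanish on the edges. Feige
\cite{Feige97} proved that for infinitely many $N$ there are graphs on $N$
vertices with $\vartheta=N^{1-o(1)}$ and independence number $N^{o(1)}$. Take
an optimal $B$, replace it by $\frac12(B+\mathbb{I}/N)$, and put
$M_{uv}=B_{uv}^2/\sqrt{B_{uu}B_{vv}}$. This matrix has unit trace and is
positive definite by the Schur product theorem. The Cauchy--Schwarz inequality
gives
\begin{equation}
\frac{\vartheta^2}{4}\leq\sum_{u,v}M_{uv}\cdot\sum_{u,v}\sqrt{B_{uu}B_{vv}}
\leq N\kappa(M)\ .
\end{equation}
Approximate the nonzero entries by rationals and rescale so that the largest
entry is $1$. One obtains admissible rational matrices with
$\kappa(M)=N^{1-o(1)}$ and $\omega(M)=N^{o(1)}$.
\end{example}

The aim of this section is to show that such matrices cannot be told apart
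efficiently from classical ones. A \emph{formula} always means a 3CNF formula.

\begin{theorem}\label{T-class}
Fix $0<\delta<1/2$ and $N_0$. There is a polynomial time algorithm which maps a
formula $\psi$ to an admissible rational matrix $M$ of size $N\geq N_0$, with
$\kappa(M)\geq N^{1-\delta}$, such that
\begin{enumerate}
\item if $\psi$ is satisfiable, then $M$ is classical;
\item if $\psi$ is not satisfiable, then $\omega(M)\leq N^\delta$.
\end{enumerate}
\end{theorem}

A \emph{game} consists of a bipartite graph on a set of sites
$\mathcal{U}\cup\mathcal{W}$, a finite label set $L_y$ for each site $y$, and
a map $\varphi_{yw}:L_w\to L_y$ for each edge
$(y,w)\in\mathcal{U}\times\mathcal{W}$. A labeling $l$ satisfies this edge if
$\varphi_{yw}(l_w)=l_y$. The \emph{value} of the game is the largest fraction
of edges satisfied by a labeling. In the $r$-th power of a game the sites,
edges and labels are $r$-tuples, and the maps act coordinatewise. We use three
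known results.

\begin{itemize}
\item[(A)] \emph{The PCP theorem} \cite{ALMSS}, in the form of \cite{Feige98}.
There are $\gamma_0>0$ and a polynomial time transformation of formulas with
the following properties. In the output each clause has three distinct
variables and each variable occurs in five clauses. A satisfiable input gives a
satisfiable output. For an unsatisfiable input every assignment violates at
least a fraction $\gamma_0$ of the output clauses.

\item[(B)] \emph{Parallel repetition} \cite{Raz}. If a game has value at most
$1-\gamma_1<1$, then its $r$-th power has value at most $c^r$, where $c<1$
depends only on $\gamma_1$ and on a bound for the sizes of the label sets.

\item[(C)] \emph{Strong dispersers} \cite{Zuckerman}. For each $\delta>0$ there
is a constant $C_\delta$ such that, for each fixed $0<s\leq1/2$ and all large
$n$, there is a polynomial time computable map
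\[
\mathrm{Dis}:\{0,1\}^n\times\{1,\ldots,D\}\to\{0,1\}^{n'},\qquad
D\leq\frac{C_\delta\,n}{\log_2(1/s)}\ ,\quad n'=\Omega(n)\ ,
\]
with the following property. When $z$ runs over any set of at least
$2^{\delta n}$ strings and $i$ runs over $\{1,\ldots,D\}$, the pairs
$(i,\mathrm{Dis}(z,i))$ fill at least a fraction $s$ of
$\{1,\ldots,D\}\times\{0,1\}^{n'}$.
\end{itemize}

\subsection{A classical lifting which hides its input}

We lift each satisfying assignment to a random labeling of a game, in such a
way that the marginals on a few sites are the same for all satisfying
assignments. The construction is the secret sharing protocol of Ben-Or,
Goldwasser and Wigderson \cite{BGW}, with the views of the parties used as
labels as in \cite{IKOS}.

\begin{proposition}\label{P-hide}
Fix an integer $T\geq1$ and $\nu>0$. From a formula $\psi$ one can compute in
polynomial time a game with bounded degrees and label sets, and for each set
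$Q$ of at most $T$ sites a rational probability distribution $P_Q$ on the
labelings of $Q$, such that
\begin{enumerate}
\item if $\psi$ is satisfiable, then the $P_Q$ are the marginals of a random
labeling which always satisfies every edge;
\item if $\psi$ is not satisfiable, then the value is at most $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
First apply (A). Let $m=3T+1$ and let $\mathbb{F}$ be a fixed prime field with
more than $m$ elements. We identify a polynomial over $\mathbb{F}$ of degree at
most $3T$ with the list of its values at $1,\ldots,m$. For a clause $C$ put
$\Pi_C(x)=\prod_{v\in C}(x_v-b_{Cv})$, where $b_{Cv}\in\{0,1\}$ is the value of
the variable $v$ which satisfies $C$.

The sites in $\mathcal{U}$ have labels in $\mathbb{F}$. They are the symbols
$x_{vi}$ for each variable $v$, and $F^C_{vi}(j)$, $H^C_i(j)$, $G^C(j)$ for
each clause $C$ and $v\in C$, where $1\leq i,j\leq m$. The sites in
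$\mathcal{W}$ are the pairs $(C,j)$. The site $(C,j)$ is adjacent to
\[
x_{vj},\quad F^C_{vj}(i),\quad F^C_{vi}(j),\quad H^C_j(i),\quad H^C_i(j),\quad
G^C(i)\qquad(v\in C,\ 1\leq i\leq m)\ .
\]
Its labels are the assignments of values to these symbols for which
\begin{gather}
\deg F^C_{vj}\leq T,\qquad F^C_{vj}(0)=x_{vj},\qquad H^C_j(0)=0\ ,\label{c1}\\
G^C(j)=\Pi_C\Big(\big(\textstyle\sum_iF^C_{vi}(j)\big)_{v\in C}\Big)
+\sum_iH^C_i(j)\ ,\label{c2}\\
G^C(0)=0\ .\label{c3}
\end{gather}
The map attached to an edge reads off the value of the corresponding symbol.
Degrees and label sets are bounded, and all sites in $\mathcal{W}$ have the
same degree $\Delta$.

Given a labeling, put $x_v=\sum_ix_{vi}$. Suppose that all edges at
$(C,1),\ldots,(C,m)$ are satisfied. The two sides of (\ref{c2}) are then
polynomials in $j$ of degree at most $3T$ which agree at $3T+1$ points.
Evaluating them at $0$ gives $\Pi_C(x)=0$. Hence $C$ is satisfied by the
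Boolean assignment which makes $v$ true iff $x_v=1$. For unsatisfiable $\psi$
the value is therefore at most $1-\gamma_0/(m\Delta)$.

Now let $x$ be a satisfying assignment. Choose the $x_{vi}$ uniformly subject
to $\sum_ix_{vi}=x_v$. Choose the polynomials $F^C_{vj}$, $H^C_j$ independently
and uniformly subject to (\ref{c1}), and define $G^C$ by (\ref{c2}). Then
(\ref{c3}) holds, so we obtain a random labeling which satisfies all edges.

Fix $J\subset\{1,\ldots,m\}$ with $|J|=T$. We claim that the labels of the
sites $(C,j)$ with $j\in J$ have the joint law produced by the following
recipe, in which $x$ does not appear.
\begin{itemize}
\item Choose $x_{vj}$, $j\in J$, uniformly and independently. Then choose
$F^C_{vj}$ and $H^C_j$, $j\in J$, uniformly subject to (\ref{c1}).
\item Choose $F^C_{vi}(j)$ and $H^C_i(j)$, $i\notin J$, $j\in J$, uniformly and
independently.
\item Choose each $G^C$ uniformly subject to (\ref{c3}) and to (\ref{c2}) for
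$j\in J$.
\end{itemize}
The first step is correct because any $T<m$ of the shares $x_{vi}$ are uniform
and independent. The second is correct because a uniform polynomial of degree
at most $T$, or at most $3T$, with any prescribed value at $0$ has uniform
values on $J$. For the third, fix $i_0\notin J$. Condition on the values of the
$H^C_{i_0}$ on $J$ and on all choices other than the $H^C_{i_0}$. These
polynomials are then independent and uniform on cosets of the space of
polynomials vanishing on $J\cup\{0\}$. The same follows for the $G^C$, which
proves the claim.

The labels of any $T$ sites are determined by the labels of at most $T$ sites
of $\mathcal{W}$. Their law is thus given by the recipe, and only a bounded
number of field elements is involved. The recipe makes sense for every formula,
satisfiable or not, and we use it to define $P_Q$.

Finally, pass to the $r$-th power, with a constant $r$ chosen by (B) so that
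the value is at most $\nu$ for unsatisfiable $\psi$. For satisfiable $\psi$,
label the $r$ coordinates by $r$ independent copies of the random labeling. A
set of $T$ sites of the power involves at most $T$ sites in each coordinate.
Its marginal is therefore induced by a product of $r$ distributions which are
already known, and this product defines the new $P_Q$ for every $\psi$.
\end{proof}

\subsection{Local tests}

We next apply the test of Samorodnitsky and Trevisan \cite{ST}. Fix $k\geq3$
and take the game of Proposition \ref{P-hide} with
\begin{equation}
T=2k+2\ ,\qquad\nu=4\eta\,4^{-k^2}\ ,\qquad\mbox{where}\quad\eta=\frac1{2k^2}\ .
\end{equation}
A \emph{table} is a family of functions $A_y:\{\pm1\}^{L_y}\to\{\pm1\}$, one
for each site, with $A_y(-f)=-A_y(f)$. A labeling $l$ defines the table
$A_y(f)=f(l_y)$.

A \emph{test} is drawn as follows. Let $y\in\mathcal{U}$ be the endpoint of a
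uniform edge, and let $w_1,\ldots,w_k$ be independent uniform neighbours of
$y$. For $1\leq i,j\leq k$ choose uniform $f_i\in\{\pm1\}^{L_y}$ and
$g_j\in\{\pm1\}^{L_{w_j}}$, and choose $\xi_{ij}\in\{\pm1\}^{L_{w_j}}$ whose
entries equal $-1$ with probability $\eta$. All these choices are independent.
A table \emph{passes} the test if the $k^2$ numbers
\begin{equation}
\chi_{ij}=A_y(f_i)\,A_{w_j}(g_j)\,
A_{w_j}\big(g_j\cdot(f_i\circ\varphi_{yw_j})\cdot\xi_{ij}\big)
\end{equation}
all equal $1$. Its \emph{answer} is the list of the $2k$ signs $A_y(f_i)$,
$A_{w_j}(g_j)$. Since degrees and label sets are bounded, a random test is a
uniform element of a list $R$ (with repetitions) computable in polynomial time.

The next bound comes from \cite{ST}. We include a proof, which follows
H\aa stad and Wigderson \cite{HW}.

\begin{proposition}\label{P-test}
If the value of the game is at most $\nu$, then no table passes more than a
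fraction $2^{1-k^2}$ of the tests.
\end{proposition}

\begin{proof}
The fraction equals $2^{-k^2}\sum_I\E\prod_{(i,j)\in I}\chi_{ij}$, where $I$
runs over the subsets of $\{1,\ldots,k\}^2$. It suffices to bound each
expectation with $I\neq\emptyset$ by $2^{-k^2}$. By symmetry let $(1,1)\in I$.
The product is
$A'(f_1)\,A''(g_1)\,A_{w_1}(g_1\cdot(f_1\circ\varphi_{yw_1})\cdot\xi_{11})$,
where
\[
A'(f_1)=A_y(f_1)\prod_{(1,j)\in I,\ j\neq1}\chi_{1j}\ ,\qquad
A''(g_1)=A_{w_1}(g_1)\prod_{(i,j)\in I,\ i\neq1}\chi_{ij}\ .
\]
The function $A'$ is determined by $y$ and $(w_j,g_j,\xi_{1j})_{j\geq2}$, and
$A''$ does not depend on $f_1$ or $\xi_{11}$. Expand $A_{w_1}$ in the
characters $g\mapsto\prod_{l\in\beta}g(l)$, $\beta\subset L_{w_1}$. The average
over $f_1,g_1,\xi_{11}$ becomes
\[
\sum_\beta\widehat{A}_{w_1}(\beta)\,\widehat{A''}(\beta)\,
\widehat{A'}(\beta')\,(1-2\eta)^{|\beta|}\ ,
\]
where $\beta'\subset L_y$ consists of the labels with an odd number of
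preimages in $\beta$. Since $A_{w_1}$ is odd, only odd $|\beta|$ contribute,
and then $\beta'\neq\emptyset$. Apply the Cauchy--Schwarz inequality,
Parseval's identity for $A''$, and $(1-2\eta)^{2|\beta|}\leq1/(4\eta|\beta|)$.
This gives
\begin{equation}\label{CS}
\Big(\E\prod_{(i,j)\in I}\chi_{ij}\Big)^2\leq\frac1{4\eta}\;
\E\sum_{|\beta|\ \mathrm{odd}}
\frac{\widehat{A}_{w_1}(\beta)^2\,\widehat{A'}(\beta')^2}{|\beta|}\ .
\end{equation}
Now label the sites independently at random. A site $w\in\mathcal{W}$ picks
$\beta$ with probability $\widehat{A}_w(\beta)^2$ and then a uniform element of
$\beta$. A site $y\in\mathcal{U}$ draws $(w_j,g_j,\xi_{1j})_{j\geq2}$, picks a
set $\alpha$ with probability $\widehat{A'}(\alpha)^2$, and then an element of
$\alpha$ (any label if $\alpha$ is empty). If $\alpha=\beta'$, the edge $(y,w)$
is satisfied with probability at least $1/|\beta|$. As $(y,w_1)$ is a uniform
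edge, the expectation on the right of (\ref{CS}) is at most $\nu$. So
(\ref{CS}) is at most $4^{-k^2}$.
\end{proof}

Call two pairs $(r,a)$ and $(r',a')$, each made of a test and an answer,
\emph{compatible} if some table passes $r$ with answer $a$ and $r'$ with answer
$a'$. For a table which passes $r$, the answer determines every value read by
$r$. Thus $(r,a)$ prescribes the table at certain arguments and at their
negatives. In a pairwise compatible family these prescriptions agree, so
\emph{a single table passes all tests of the family}.

\subsection{Construction of the marginals}

\begin{proof}[Proof of Theorem \ref{T-class}]
By Example \ref{Ex-Feige} there is a fixed matrix $M_0$ with all the properties
required for an unsatisfiable formula. The algorithm returns $M_0$ if one of
the two checks below fails. Neither fails for satisfiable $\psi$.

Choose $k\geq3$ with $2(k+1)C_\delta\leq\delta(k^2-4)$. Let $R_0\subset R$
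consist of the tests which are passed with probability at least $1/4$ when the
labels of their sites are drawn from the corresponding $P_Q$. A labeling $l$
which satisfies all edges has $\chi_{ij}=\xi_{ij}(l_{w_j})$, so it passes at
least a fraction $1-k^2\eta=1/2$ of the tests. For satisfiable $\psi$ this
implies $|R_0|\geq|R|/3$. This inequality is the first check.

Apply (C) with $s=2^{4-k^2}$ and with $n=O(\log|R_0|)$ so large that
$2^{n'}\geq|R_0|$ and $2^n\geq N_0$. By the choice of $k$,
\begin{equation}\label{D-small}
4^{(k+1)D}\leq2^{\delta n}\ .
\end{equation}
Map $\{0,1\}^{n'}$ onto $R_0$ by reduction modulo $|R_0|$. The fibres have at
most $2^{n'+1}/|R_0|$ elements. Let $r(z,i)$ be the image of
$\mathrm{Dis}(z,i)$. The indices of $M$ are
\[
u=(z,a_1,\ldots,a_D)\ ,\qquad z\in\{0,1\}^n\ ,\quad a_i\in\{\pm1\}^{2k}\ .
\]
Their number $N=2^n4^{kD}$ is polynomial in the size of $\psi$. For
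$v=(z',a'_1,\ldots,a'_D)$ put
\begin{equation}\label{M-def}
M_{uv}=\prod_{i=1}^D\mathrm{Prob}\big(r(z,i),\,r(z',i)\
\mbox{are passed with answers}\ a_i,\,a_i'\big)\ .
\end{equation}
The $i$-th probability refers to $P_Q$, where $Q$ is the set of the at most
$2k+2=T$ sites of the two tests. Hence $M$ is computable in polynomial time.
The second check is that $M$ is admissible and $\kappa(M)\geq N^{1-\delta}$.

Let $\psi$ be satisfiable. Draw $D$ independent copies of the random labeling
of Proposition \ref{P-hide}. Let $K$ be the set of those $u$ for which the
$i$-th copy passes $r(z,i)$ with answer $a_i$ for every $i$. Then
(\ref{M-def}) coincides with (\ref{moment}), so $M$ is classical. By the
definition of $R_0$ and by (\ref{D-small}),
\[
\kappa(M)\geq\Tr M=\E|K|\geq2^n4^{-D}=N4^{-(k+1)D}\geq N^{1-\delta}\ .
\]

Let $\psi$ be unsatisfiable, and suppose that both checks succeed. Consider a
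set of at least two indices with $M_{uv}>0$ for all distinct $u,v$ in it. For
each $i$ the corresponding pairs $(r(z,i),a_i)$ are pairwise compatible. A table
gives only one answer to a test, so distinct indices of the set have distinct
strings $z$. Moreover, for each $i$ a single table passes all the tests
$r(z,i)$. By Proposition \ref{P-test} they form at most a fraction
$6\cdot2^{-k^2}$ of $R_0$. Hence the strings $\mathrm{Dis}(z,i)$ form at most a
fraction $12\cdot2^{-k^2}<s$ of $\{0,1\}^{n'}$. By (C) the set has fewer than
$2^{\delta n}\leq N^\delta$ elements.
\end{proof}

\section{Circulant liftings}\label{CIRC}

\subsection{The separability threshold}

Let $e_0,\ldots,e_{d-1}$ be the standard basis of $\mathbb{C}^d$, $d\geq2$,
with indices taken modulo $d$. Put $e_{ij}=|e_i\>\<e_j|$, $Se_i=e_{i+1}$ and
$\mathcal{D}(a)=\sum_ie_{ii}\,a\,e_{ii}$. Transposition of the second tensor
factor is denoted by $\Gamma$. An operator is \emph{separable} if it is a sum
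of tensor products of positive operators, and \emph{circulant} \cite{CK} if
\begin{equation}\label{circ}
X=\sum_{\alpha,i,j=0}^{d-1}a^{(\alpha)}_{ij}\,e_{ij}\ot e_{i+\alpha,j+\alpha}\ .
\end{equation}
Every circulant state is an output of a lifting (\ref{circ-lift}): take
$\rho_{\alpha\alpha}=\Tr\,a^{(\alpha)}$ and choose $c^{(\alpha)}$ with
$a^{(\alpha)}=\rho_{\alpha\alpha}c^{(\alpha)}$.

\begin{definition}
Let $X$ be a positive bipartite operator, or a Hermitian circulant operator
with nonnegative diagonal. Put
\begin{equation}
X_t=tX+(1-t)(\mathcal{D}\ot\mathrm{id})(X)\ ,\qquad
\tau(X)=\sup\{t\geq0\ |\ X_t\ \mbox{is separable}\}\ .
\end{equation}
We call $\tau(X)$ the \emph{separability threshold} of $X$.
\end{definition}

The operator $X_0$ is separable, and separable operators form a closed convex
cone. Hence for $t\geq0$ the operator $X_t$ is separable iff $t\leq\tau(X)$.
The threshold does not depend on the normalization of $X$. For circulant $X$,
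the operator $X_t$ is obtained by multiplying all off-diagonal entries by $t$.
If the first subsystem dephases at unit rate, an entangled state $\theta$
becomes separable exactly at the time $\ln(1/\tau(\theta))$.

For $X$ of the form (\ref{circ}) define
\begin{equation}\label{mu}
\mu(X)=\min\ \frac{1}{|a^{(\alpha)}_{ij}|}\,
\min\Big\{\sqrt{a^{(\alpha)}_{ii}a^{(\alpha)}_{jj}}\ ,\
\sqrt{a^{(\alpha+j-i)}_{ii}a^{(\alpha+i-j)}_{jj}}\Big\}\ ,
\end{equation}
where the outer minimum is over all $\alpha$ and $i\neq j$ with
$a^{(\alpha)}_{ij}\neq0$. For diagonal $X$ put $\mu(X)=\infty$.

\begin{proposition}\label{P-mu}
A Hermitian circulant operator with nonnegative diagonal satisfies
\begin{equation}
\frac{\mu(X)}{2(d-1)}\leq\tau(X)\leq\mu(X)\ .
\end{equation}
\end{proposition}

\begin{proof}
If $X_t$ is separable, then $X_t$ and $X_t^\Gamma$ are positive. Their
$2\times2$ principal minors give $t\leq\mu(X)$.

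For each $\alpha$ and each unordered pair $\{i,j\}$ with $i\neq j$, define an
operator on
$\mathrm{span}\{e_i,e_j\}\ot\mathrm{span}\{e_{i+\alpha},e_{j+\alpha}\}$ as
follows. Its diagonal consists of the four corresponding diagonal entries of
$X$ divided by $2(d-1)$. Its off-diagonal part is
$t\,a^{(\alpha)}_{ij}e_{ij}\ot e_{i+\alpha,j+\alpha}$ plus the adjoint. A vector
$e_i\ot e_l$ occurs in exactly $2(d-1)$ of these subspaces, counted with
multiplicity, since $j\neq i$ is arbitrary and $\alpha\in\{l-i,l-j\}$. So the
operators add up to $X_t$. For $0\leq t\leq\mu(X)/(2(d-1))$ each of them is a
positive two-qubit operator with positive partial transpose, and is therefore
separable \cite{HHH}.
\end{proof}

\subsection{Circulant states from classical marginals}

To an admissible $N\times N$ matrix $M$ we attach the circulant operator
\begin{equation}
\theta_M=\sum_{u,v}M_{uv}\,e_{uv}\ot e_{uv}
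+\sum_{u\neq v}M_{uv}\,e_{uu}\ot e_{vv}
\end{equation}
on $\mathbb{C}^N\ot\mathbb{C}^N$. Its partial transpose is the diagonal
symmetric operator of \cite{Yu,Tura}, where the first two statements of the
next proposition can be found.

\begin{proposition}\label{P-theta}
The operator $\theta_M$ is positive and PPT. If $M$ is classical, then
$\theta_M$ is separable. If $\omega(M)<\kappa(M)$, then
\begin{equation}\label{tau-M}
\tau(\theta_M)\leq\frac{\omega(M)-1}{\kappa(M)-1}\leq
\frac{\omega(M)}{\kappa(M)}\ .
\end{equation}
\end{proposition}

\begin{proof}
Positivity follows from $M\geq0$ and $M_{uv}\geq0$. The operator
$\theta_M^\Gamma$ is a nonnegative combination of the projectors onto the
vectors $e_u\ot e_v+e_v\ot e_u$. If $M$ comes from a random set $K$, let
$z=\sum_{u\in K}e^{\mathrm{i}\phi_u}e_u$ with independent uniform phases. Then
$\theta_M=\E\,|z\ot\bar z\>\<z\ot\bar z|$, which is separable.

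Write $\omega=\omega(M)$ and $\kappa=\kappa(M)$. Let $Z$ be the set of ordered
pairs $(u,v)$ with $u=v$ or $M_{uv}=0$. The Motzkin--Straus theorem \cite{MS}
states that $(\sum_uh_u)^2\leq\omega\sum_{(u,v)\in Z}h_uh_v$ for all
$h_u\geq0$. Put
\begin{equation}\label{W}
W=\omega\sum_{(u,v)\in Z}e_{uu}\ot e_{vv}-\sum_{u,v}e_{uv}\ot e_{uv}\ .
\end{equation}
Given vectors $x,y$, take $h_u=|x_uy_u|$. Since
$|x_uy_v|^2+|x_vy_u|^2\geq2h_uh_v$,
\[
\<x\ot y|W|x\ot y\>\geq\omega\sum_{(u,v)\in Z}h_uh_v-\Big(\sum_uh_u\Big)^2\geq0\ .
\]
So $W$ is nonnegative on separable operators. Now (\ref{tau-M}) follows from
\begin{equation}\label{W-value}
\Tr\big(W(\theta_M)_t\big)=\big(\omega-1-t(\kappa-1)\big)\,\Tr M\ .
\end{equation}
\end{proof}

\begin{example}[The pentagon]
Let $N=5$ and $M=\mathbb{I}+\frac35(S+S^*)$. The smallest eigenvalue is
$1-\frac3{10}(1+\sqrt5)>0$, so $M$ is admissible. Here $\omega=2$ and
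$\kappa=11/5$. Hence $\tau(\theta_M)\leq5/6$, and $\theta_M$ is PPT and
entangled.
\end{example}

\begin{remark}
A circulant PPT state has $\mu\geq1$, and hence $\tau\geq1/(2(d-1))$. Example
\ref{Ex-Feige} and Proposition \ref{P-theta} give, for infinitely many $d$,
circulant PPT states with $\tau=d^{-1+o(1)}$. This determines the exponent of
the worst loss of the PPT criterion, without any complexity assumption.
\end{remark}

Unless $\mathrm{P}=\mathrm{NP}$, every other efficient criterion has the same
exponent.

\begin{theorem}\label{T-circ}
For every $\delta>0$ there is a polynomial time algorithm which maps a formula
$\psi$ to a lifting (\ref{circ-lift}) and a state $\rho$, both with rational
data, such that $\theta=\mathcal{E}^\#(\rho)$ is PPT and
\begin{enumerate}
\item if $\psi$ is satisfiable, then $\theta$ is separable;
\item if $\psi$ is not satisfiable, then $\tau(\theta)\leq d^{-1+\delta}$.
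\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta<1$. Apply Theorem \ref{T-class} with $\delta/2$, put
$d=N$ and $\theta=\theta_M/\Tr\,\theta_M$, and use Proposition \ref{P-theta}.
\end{proof}

An algorithm which brackets $\tau$ between two numbers of ratio less than
$d^{1-\delta}$ distinguishes the two cases, and so decides satisfiability.

\section{Bell diagonal liftings}\label{BELL}

\subsection{Bell diagonal states}

With $\lambda=e^{2\pi\mathrm{i}/d}$, the generalized Bell projectors are
\begin{equation}
P_{mn}=\frac1d\sum_{i,j=0}^{d-1}\lambda^{m(i-j)}\,e_{ij}\ot e_{i+n,j+n}\ .
\end{equation}
Their linear combinations are exactly the circulant operators for which
$a^{(n)}_{ij}$ depends only on $n$ and $i-j$. For such an operator we write
\begin{equation}
X(n,k)=a^{(n)}_{j+k,j}\ .
\end{equation}
The diagonal entries are the numbers $X(n,0)$. If $X$ is Hermitian with
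nonnegative diagonal, Proposition \ref{P-mu} shows that $X$ is separable
provided that
\begin{equation}\label{suff}
2d\,|X(n,k)|\leq\min\Big\{X(n,0)\ ,\ \sqrt{X(n+k,0)\,X(n-k,0)}\Big\}
\end{equation}
for all $n$ and all $k\neq0$.

To make $\theta_M$ Bell diagonal we have to average it over shifts without
mixing its entries. For this we place the indices on a set with distinct sums.
Sets of this kind were used in \cite{CGV} to embed arbitrary graphs in
circulant graphs. We use the standard construction by power sums.

Let $h\in\{2,4\}$ and $N\geq5$, and let $\ell$ be a prime with
$N\leq\ell\leq2N$. For $u=0,\ldots,N-1$ put
\begin{equation}\label{sidon}
s_u=\sum_{j=1}^h(u^j\bmod\ell)\,(h\ell)^{j-1}\ ,\qquad d=(h\ell)^h\ .
\end{equation}
\emph{The sum $s_{u_1}+\ldots+s_{u_h}$ modulo $d$ determines the multiset
$\{u_1,\ldots,u_h\}$.} Indeed, there are no carries in base $h\ell$, so the sum
determines the first $h$ power sums of $u_1,\ldots,u_h$ modulo $\ell$. Since
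$\ell>h$, Newton's identities then determine the monic polynomial over
$\mathbb{F}_\ell$ with these roots. In particular, for either value of $h$ the
sum $s_u+s_v$ determines $\{u,v\}$.

Define a product isometry by $V(e_u\ot e_v)=e_{-s_u}\ot e_{s_v}$, and put
\begin{equation}
Y_M=\sum_{j=0}^{d-1}(S^j\ot S^j)\,V\theta_M^\Gamma V^*\,(S^j\ot S^j)^*\ .
\end{equation}
By Proposition \ref{P-theta}, $Y_M$ is positive and PPT, and it is separable if
$M$ is classical. The vectors $V(e_u\ot e_v)$ and $V(e_v\ot e_u)$ both lie in
the block $n=s_u+s_v$. Hence $Y_M$ is Bell diagonal, and its entries vanish
except for
\begin{equation}\label{Y}
\begin{gathered}
Y_M(2s_u,0)=M_{uu}\ ,\\
Y_M(s_u+s_v,0)=2M_{uv}\ ,\qquad
Y_M\big(s_u+s_v,\pm(s_u-s_v)\big)=M_{uv}\qquad(u\neq v)\ .
\end{gathered}
\end{equation}
With $W$ from (\ref{W}), the operator $\widetilde W=VW^\Gamma V^*$ is
nonnegative on separable operators. For every Bell diagonal $X$,
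\begin{equation}\label{W-bell}
\Tr(\widetilde WX)=\omega(M)\sum_{(u,v)\in Z}X(s_u+s_v,0)
-\sum_{u,v}X(s_u+s_v,s_u-s_v)\ .
\end{equation}

\begin{theorem}\label{T-bell}
For every $\delta>0$ there is a polynomial time algorithm which maps a formula
$\psi$ to a Bell diagonal PPT state $\theta$ with rational entries such that
\begin{enumerate}
\item if $\psi$ is satisfiable, then $\theta$ is separable;
\item if $\psi$ is not satisfiable, then $\tau(\theta)\leq d^{-1/2+\delta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta<1/2$. Take $M$ from Theorem \ref{T-class} with
$\delta/2$, use $h=2$, and put $\theta=Y_M/\Tr\,Y_M$. Only the second statement
remains to be shown. By (\ref{Y}) and (\ref{W-bell}),
$\Tr(\widetilde W(Y_M)_t)$ equals the right hand side of (\ref{W-value}). Hence
$\tau(\theta)\leq N^{-1+\delta}$. Since $N\geq\sqrt d/4$, this is at most
$d^{-1/2+\delta}$ when $N_0$ is large enough.
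\end{proof}

\subsection{A fixed Bell diagonal lifting}

The outputs of (\ref{bell-lift}) form a much smaller class, because their Bell
weights factorize. We restrict it further to one lifting for each $d$:
\begin{equation}\label{fixed}
\mathcal{E}^\#_d(\rho)=\sum_{m,n=0}^{d-1}p_m\,\rho_{nn}\,P_{mn}\ ,\qquad
p_m=\varepsilon\,\delta_{m0}+\frac{1-\varepsilon}{d}\ ,\qquad
\varepsilon=d^{-6}\ .
\end{equation}
If $\rho_{nn}$ is proportional to $q_n$, then $\mathcal{E}^\#_d(\rho)$ is
proportional to the Bell diagonal operator $\Theta$ with
\begin{equation}\label{Theta}
\Theta(n,0)=q_n\ ,\qquad\Theta(n,k)=\varepsilon q_n\quad(k\neq0)\ .
\end{equation}
All off-diagonal entries in a block are now equal, so $\Theta$ cannot have the
sparse form (\ref{Y}). We choose $q$ with several scales, so that the unwanted
entries add up to a separable operator.

Let $M$ be admissible and use (\ref{sidon}) with $h=4$, so that
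$d\geq256N^4$. Put $\zeta=d^{-7}$, $b=\frac12d^{-2}$, and
\begin{equation}\label{q}
q_n=\begin{cases}
\varepsilon M_{uu}+2\zeta & \mbox{if}\ n=2s_u\ ,\\
M_{uv}+2\zeta & \mbox{if}\ n=s_u+s_v\ ,\ u\neq v\ ,\\
b & \mbox{otherwise}\ .
\end{cases}
\end{equation}

\begin{proposition}\label{P-Theta}
The operator defined by (\ref{Theta}) and (\ref{q}) can be written as
\begin{equation}\label{dec}
\Theta=\varepsilon Y_M+\zeta\,\mathbb{I}+X
\end{equation}
with a separable $X$. Moreover, for $0\leq t\leq1$,
\begin{equation}\label{W-Theta}
\Tr(\widetilde W\Theta_t)\leq\varepsilon\,\big(2\omega(M)-t\kappa(M)\big)\,\Tr M\ .
\end{equation}
\end{proposition}

\begin{proof}
Define $X$ by (\ref{dec}). We verify (\ref{suff}). In the three cases of
(\ref{q}), the entry $X(n,0)$ equals
\[
\zeta\ ,\qquad(1-2\varepsilon)M_{uv}+\zeta\ ,\qquad b-\zeta\ ,
\]
respectively. Thus $X(n,0)\geq\zeta$ always, and $X(n,0)\geq q_n/2$ in the last
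two cases. For $k\neq0$ one has $X(n,k)=\varepsilon q_n$, with the exception of
the pairs $(n,k)=(s_u+s_v,\pm(s_u-s_v))$, where $X(n,k)=2\varepsilon\zeta$.

Consider the first bound in (\ref{suff}). If $n=2s_u$, then
$q_n\leq2\varepsilon$ and $2dX(n,k)\leq4d^{-11}\leq\zeta$. In the other cases
$2dX(n,k)\leq2d^{-5}q_n\leq q_n/2$.

Consider the second bound. If $n$ belongs to the first or the third case, or if
$(n,k)$ is exceptional, then $2dX(n,k)\leq2d\,\varepsilon b=\zeta$, which
suffices. There remains $n=s_u+s_v$ with $u\neq v$ and
$k\notin\{0,\pm(s_u-s_v)\}$. Suppose that $n+k=s_{u_1}+s_{u_2}$ and
$n-k=s_{u_3}+s_{u_4}$. Adding these equations gives
$\{u_1,u_2,u_3,u_4\}=\{u,u,v,v\}$ as multisets. Then
$n+k\in\{2s_u,\,n,\,2s_v\}$, contrary to the assumption on $k$. Hence at least
one of $n\pm k$ belongs to the third case, and since $d\geq64$,
\[
X(n+k,0)\,X(n-k,0)\geq\frac{\zeta b}{2}=\frac{d^{-9}}4\geq16\,d^{-10}
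=(2d\cdot2\varepsilon)^2\geq\big(2dX(n,k)\big)^2\ .
\]
So $X$ is separable.

Finally, apply (\ref{W-bell}) to $\Theta_t$. The first sum equals
$\varepsilon\,\Tr M+2\zeta|Z|$. This is at most $2\varepsilon\,\Tr M$, because
$2\zeta N^2\leq\varepsilon$ and $\Tr M\geq1$. The second sum is at least
$\varepsilon\,\Tr M+t\varepsilon\sum_{u\neq v}M_{uv}\geq
t\varepsilon\,\kappa(M)\,\Tr M$. This proves (\ref{W-Theta}).
\end{proof}

In the next theorem distances refer to the Hilbert--Schmidt norm
$\|\cdot\|_2$.

\begin{theorem}\label{T-lift}
For every $\delta>0$ there is a polynomial time algorithm which maps a formula
$\psi$ to a diagonal rational density matrix $\rho$ on some $\mathbb{C}^d$,
such that $\theta=\mathcal{E}^\#_d(\rho)$ is PPT and
\begin{enumerate}
\item if $\psi$ is satisfiable, then every state within distance $d^{-9}$ of
$\theta$ is separable;
\item if $\psi$ is not satisfiable, then every state within distance $d^{-9}$
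of $\theta$ is entangled, and $\tau(\theta)\leq d^{-1/4+\delta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\delta<1/4$. Take $M$ from Theorem \ref{T-class} with $\delta/2$
and a large $N_0$. Let $\rho_{nn}$ be proportional to (\ref{q}), so that
$\theta=\Theta/\Tr\,\Theta$. This state is PPT by (\ref{dec}). Also
\[
\Tr\,\Theta=d\sum_nq_n\leq d\,(2N^2+1)\leq d^2\ .
\]

Let $\psi$ be satisfiable, and let $\sigma$ be a state with
$\|\sigma-\theta\|_2\leq d^{-9}$. Then
\[
(\Tr\,\Theta)\,\sigma=\varepsilon Y_M+X+\zeta(\mathbb{I}+B)\ ,\qquad
B=\frac{\Tr\,\Theta}{\zeta}\,(\sigma-\theta)\ ,\qquad\|B\|_2\leq1\ .
\]
Gurvits and Barnum \cite{GB} proved that $\mathbb{I}+B$ is separable for every
Hermitian $B$ with $\|B\|_2\leq1$. As $Y_M$ and $X$ are separable, so is
$\sigma$.

Let $\psi$ be unsatisfiable. For large $N_0$ we have
$\kappa(M)\geq2\omega(M)+1$, and (\ref{W-Theta}) gives
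$\tau(\theta)\leq2\omega(M)/\kappa(M)\leq2N^{-1+\delta}$. Since
$N\geq d^{1/4}/8$, this is at most $d^{-1/4+\delta}$ for large $N_0$. At $t=1$,
(\ref{W-Theta}) gives $\Tr(\widetilde W\theta)\leq-\varepsilon/d^2=-d^{-8}$.
Moreover, $\|\widetilde W\|_2=\|W\|_2\leq\omega(M)N+N<d$. Hence
$\Tr(\widetilde W\sigma)<0$ whenever $\|\sigma-\theta\|_2\leq d^{-9}$.
\end{proof}

\begin{remark}
Theorem \ref{T-lift} says that weak membership in the set of separable states,
with accuracy $d^{-9}$, is NP-hard under many-one reductions, even for Bell
diagonal PPT inputs. Ioannou's question \cite{Ioannou} concerns a version of
the problem which belongs to NP. It asks for a separable decomposition, written
with finite precision, within a prescribed distance of the given state. Take
this distance to be $\frac12d^{-9}$ and the precision to be a sufficiently
small inverse polynomial. In the first case of the theorem such a decomposition
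is obtained by rounding an exact one with at most $d^4$ terms. In the second
case none exists. That version is therefore NP-complete under many-one
reductions.
\end{remark}

\subsection{Channels and nonlinear liftings}

A Bell diagonal state $\theta$ has maximally mixed marginals. Therefore
\begin{equation}
\pi=d\,\theta=\sum_{i,j}e_{ij}\ot\Lambda(e_{ij})
\end{equation}
for a unital channel $\Lambda$. The channel is entanglement breaking iff
$\theta$ is separable \cite{HSR}. For $\theta=\mathcal{E}^\#_d(\rho)$ one finds
\begin{equation}\label{channel}
\Lambda(a)=\sum_n\rho_{nn}\,S^n\big(\varepsilon a+
(1-\varepsilon)\mathcal{D}(a)\big)S^{*n}\ .
\end{equation}
Gharibian \cite{Gharibian} proved that recognizing entanglement breaking
channels is NP-hard at exponentially small accuracy. By Theorem \ref{T-lift} it
is NP-hard at inverse polynomial accuracy, already for a fixed dephasing
followed by a random shift.

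The operator $\pi$ is also a quantum conditional probability operator in the
terminology of \cite{ACKMO}, and it defines the nonlinear lifting
\begin{equation}\label{nonlinear}
\sigma\ \longmapsto\ (\mathbb{I}\ot\sigma^{1/2})\,\pi\,(\mathbb{I}\ot\sigma^{1/2})\ .
\end{equation}
If $\theta$ is separable, then so is every output of (\ref{nonlinear}). For a
faithful $\sigma$, conjugation by $\mathbb{I}\ot\sigma^{1/2}$ is invertible and
commutes with $\mathcal{D}\ot\mathrm{id}$, so the output has the same threshold
as $\theta$. By Theorem \ref{T-bell} it is thus NP-hard to distinguish liftings
(\ref{nonlinear}) whose outputs are all separable from those whose output has
$\tau\leq d^{-1/2+\delta}$ for every faithful input.

\section{Conclusions}

The separability threshold of the output of a circulant lifting is given by
(\ref{mu}) up to a factor $2(d-1)$. Unless $\mathrm{P}=\mathrm{NP}$, no
polynomial time criterion lowers the exponent of $d$ in this factor. Bell
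symmetry does not remove the difficulty. Separability stays NP-hard, with a
polynomial gap in the threshold, for the single lifting (\ref{fixed}), whose
output depends only on the $d$ diagonal entries of the input. The reason is
that these entries can encode the two-party marginals of a multipartite
classical state.

Two questions remain open. We do not know the optimal exponents for Bell
diagonal states and for the liftings (\ref{bell-lift}). Assuming
$\mathrm{P}\neq\mathrm{NP}$, our results place them in $[1/2,1]$ and $[1/4,1]$,
respectively. Also, our reductions give only an inverse polynomial gap in
distance, and they do not decide whether separability of Bell diagonal states
is hard at constant trace distance.

\end{document}
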